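\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}

\title{Forcing an arbitrary subgraph in a tripartite graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tau(n,H)$ be the least $\tau$ for which minimum degree $n+\tau$ forces $H$ in an $n\times n\times n$ tripartite graph. Di Braccio and Illingworth bounded $\tau(n,K_{t,t,t})$, settling a conjecture of Bollob\'as, Erd\H{o}s, and Szemer\'edi, and asked about general $H$. We prove that $\tau(n,H)=O(n^{1-1/u}+n^{(1-1/v)^2})$ whenever $H$ has a proper $3$-colouring in which the vertices of the first and third classes have at most $u$ and $v\ge u$ neighbours, respectively, in the second. This is best possible for all $u$ and $v$, unconditionally. The second term has no counterpart in the usual Tur\'an problem, and it gives the exact order of $\tau(n,H)$ for a large family of graphs.

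The proof rests on a structure theorem for all tripartite graphs of minimum degree $n+\tau$. Among graphs with every edge in a triangle, we also characterise those for which $\tau(n,H)$ is bounded.
\end{abstract}

\section{Introduction}

The Tur\'an number of a graph $H$ is understood in two stages. Its leading term depends only on the chromatic number. The error term is governed by a bipartite problem: when $\chi(H)=3$, by the bipartite graphs that remain after an independent set is deleted from $H$ (see \cite{FS13}). The basic general result on the latter problem extends the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}. It is due to F\"uredi \cite{Fur} and to Alon, Krivelevich, and Sudakov \cite{AKS}, and says that a bipartite graph whose degrees on one side are at most $t$ has Tur\'an number $O(n^{2-1/t})$.

In 1975, Bollob\'as, Erd\H{o}s, and Szemer\'edi \cite{BES} began the corresponding study of minimum degrees in \emph{$n\times n\times n$ tripartite graphs}, that is, tripartite graphs with parts of size $n$. Here the leading term is $n$: such a graph can be bipartite with minimum degree $n$, while Graver showed that minimum degree $n+1$ forces a triangle (see \cite{BES}). For a tripartite graph $H$, let $\tau(n,H)$ be the least integer $\tau$ such that every $n\times n\times n$ tripartite graph of minimum degree at least $n+\tau$ contains $H$.

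It was conjectured in \cite{BES} that $\tau(n,K_{2,2,2})=O(n^{1/2})$. Weaker bounds were given there, by Bhalkikar and Zhao \cite{BZ}, and by Chen, He, Lo, Luo, Ma, and Zhao \cite{CHLLMZ}. Di Braccio and Illingworth \cite{DI} proved the conjecture by showing that $\tau(n,K_{t,t,t})=O(n^{1-1/t})$, which is tight if the K\H{o}v\'ari--S\'os--Tur\'an bound is. Since then, Tang and Zhao \cite{TZ} have proved an $r$-partite analogue for even $r$, and Fang and Xu \cite{FX} have studied the number of triangles. The general question was posed in \cite{DI}.

\begin{prob}[Di Braccio--Illingworth]\label{prob}
Determine $\tau(n,H)$ for each tripartite graph $H$.
\end{prob}

Our main result is the analogue of the F\"uredi--Alon--Krivelevich--Sudakov theorem for this problem. Call $H$ \emph{$(u,v)$-bounded} if it has a proper colouring with classes $X,Y,Z$ such that every vertex of $X$ has at most $u$ neighbours in $Y$ and every vertex of $Z$ has at most $v$ neighbours in $Y$. The edges between $X$ and $Z$ are unrestricted. Every tripartite graph is $(u,v)$-bounded for some $u\le v$.

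\begin{thm}\label{thm:main}
Let $1\le u\le v$. Every $(u,v)$-bounded graph $H$ satisfies
\[
\tau(n,H)=O\bigl(n^{1-1/u}+n^{(1-1/v)^2}\bigr).
\]
For all such $u$ and $v$, some $(u,v)$-bounded graph attains this order.
\end{thm}

The case $u=v=t$ contains the theorem of \cite{DI}, as well as the bound conjectured there for $K_{t,s,r}$. The second term is a new phenomenon. Write $F\vee I_s$ for the graph obtained from $F$ by adding an independent set of $s$ vertices joined to all of $F$.

\begin{cor}\label{cor:join}
Let $F$ be a bipartite graph without isolated vertices, and take a proper colouring $(X,Y)$ of $F$ with $v=|Y|$ as small as possible. If every vertex of $X$ has degree at most $v/2$ and $s>(v-1)!$, then
\[
\tau(n,F\vee I_s)=\Theta\bigl(n^{(1-1/v)^2}\bigr).
\]
\end{cor}

If $F$ is a matching, then the analogy with Tur\'an numbers predicts $\tau=O(1)$. In fact the exponent approaches $1$ as the matching grows, and already the six-vertex graph $2K_2\vee I_2$ has $\tau=\Theta(n^{1/4})$. The corollary also applies to every large bipartite graph of bounded degree without isolated vertices, and to the hypercubes of dimension at least four, whose own Tur\'an exponents are unknown.

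Call $H$ \emph{thin} if it has a proper colouring $(X,Y,Z)$ such that $H[Y\cup Z]$ is a forest and every vertex of $X$ has at most one neighbour in $Y$.

\begin{thm}\label{thm:thin}
If $H$ is thin, then $\tau(n,H)=O(1)$. If $H$ is tripartite and not thin, and each of its edges lies in a triangle, then $\tau(n,H)=\Omega(n^c)$ for some $c>0$.
\end{thm}

Both theorems come from a structural result which does not mention $H$. We write $N(S)$ for the common neighbourhood of a set $S$ and $e(a,B)$ for the number of neighbours of $a$ in $B$. An \emph{$(s,m)$-cone} consists of a set $S$ of $s$ vertices in one part, together with at least $m$ vertices of $N(S)$ in a second part, each having at least $m$ neighbours in $N(S)$. Put $L=10^7$. A \emph{$(\tau,\eps)$-funnel} is a pair of non-empty sets $A,B$ in different parts such that, with $V$ the third part,
\begin{enumerate}[label=(F\arabic*),noitemsep]
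\item $|B|\le L|A|$, and every $b\in B$ has at least $|A|/L$ neighbours in $V$;
\item $\tau/3\le e(a,B)\le\eps|A|$ for every $a\in A$;
\item every $a\in A$ has at most $3e(a,B)$ non-neighbours in $V$.
\end{enumerate}

\begin{thm}\label{thm:structure}
For every positive integer $s$ and every $\eps>0$ there is $c>0$ such that, if $\tau\ge1/c$, then every $n\times n\times n$ tripartite graph of minimum degree at least $n+\tau$ contains an $(s,c\tau)$-cone or a $(\tau,\eps)$-funnel.
\end{thm}

In a cone only one of the three pairs can be sparse, whereas in a funnel two can be. This is the origin of the exponent $(1-1/v)^2$.

Section~\ref{sec:ex} contains the lower bounds and Section~\ref{sec:tools} some counting tools. We prove Theorem~\ref{thm:structure} in Section~\ref{sec:structure} and the upper bounds in Section~\ref{sec:main}. We do not determine $\tau(n,H)$ for every $H$. In Section~\ref{sec:end} we show that doing so would settle a case of the unbalanced Zarankiewicz problem, and we give some open problems.

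\section{Extremal examples}\label{sec:ex}

We give one construction for each outcome of Theorem~\ref{thm:structure}. The two classes of a bipartite graph will be called its \emph{rows} and \emph{columns}.

\begin{lem}\label{lem:ex1}
Let $n\ge3\tau$, and let $J$ be a bipartite graph with $2\tau$ rows, each of degree at least $2\tau$, and at most $n$ columns. There is an $n\times n\times n$ tripartite graph of minimum degree at least $n+\tau$ in which deleting some independent set leaves only $J$ and isolated vertices.
\end{lem}

\begin{proof}
Put the columns in $V_2$ and put $\tau$ rows in each of $V_1$ and $V_3$. Let $R$ consist of the other vertices of $V_1\cup V_3$. Join each vertex of $R$ to every vertex outside $R$ in a different part. The degrees in $R$ are $n+\tau$, those in $V_2$ are at least $2(n-\tau)$, and those of the rows are at least $(n-\tau)+2\tau$.
\end{proof}

The next construction uses the pattern of an example from \cite{BES}, as adapted in \cite{CHLLMZ}. There the pair $(A,B)$ below is complete and has $O(\tau)$ vertices. The new point is that it may be large and sparse.

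\begin{lem}\label{lem:ex2}
Let $J_1$ be a bipartite graph on at most $N$ vertices with minimum degree at least $2\tau$. Let $J_2$ be a bipartite graph with $N$ rows, each of degree at least $2N$, and at most $n/2$ columns. There is an $n\times n\times n$ tripartite graph $G$ with $\delta(G)\ge n+\tau$ and the following property. If $H\subseteq G$ is connected, has an edge, and has every edge in a triangle, then $H$ has a proper colouring $(X,Y,Z)$ such that $H[Y\cup Z]$ embeds in $J_1$, and $H[X\cup Y]$ embeds in $J_2$ with $Y$ among the rows.
\end{lem}

\begin{proof}
Let $A$ be the larger class of $J_1$, and let $B$ be the other class with $\tau$ vertices removed. Then $|B|+\tau\le|A|\le N\le n/4$. Identify $B$ with some of the rows of $J_2$, and extend the columns of $J_2$ to a set $C$ of size $n-|A|$. Let $J$ be the graph on $A\cup B\cup C$ consisting of the edges of $J_1$ and $J_2$ within this set and all edges between $A$ and $C$. Take a disjoint copy $J^*$ on $A^*\cup B^*\cup C^*$ and a further set $M$ of size $n-2|B|$. The parts of $G$ are
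\[
V_1=A\cup C^*,\qquad V_2=B\cup M\cup B^*,\qquad V_3=C\cup A^*.
\]
To $J\cup J^*$ add all edges between $A$ and $A^*$, between $C$ and $M\cup B^*$, and between $C^*$ and $M\cup B$. The degrees in $A$, $B$, $C$, and $M$ are at least
\[
n+\tau,\qquad (n-|A|)+2N,\qquad |A|+(n-|B|),\qquad 2(n-|A|),
\]
respectively. By symmetry, $\delta(G)\ge n+\tau$.

Every edge between $V_1$ and $V_3$ joins $A$ to $C$, $A$ to $A^*$, or $C^*$ to $A^*$. Within $V_2$, the set $A$ has neighbours only in $B$, and $A^*$ only in $B^*$. Hence every triangle lies in $J$ or in $J^*$, and so we may assume that $H\subseteq J$. Take $X,Y,Z$ to be its intersections with $C,B,A$.
\end{proof}

Alon, R\'onyai, and Szab\'o \cite{ARS} proved that the Tur\'an number of $K_{v,s}$ is $\Omega(m^{2-1/v})$ when $v\ge2$ and $s>(v-1)!$. Passing to subgraphs, there are $K_{v,s}$-free bipartite graphs on at most $m$ vertices with minimum degree $\Omega(m^{1-1/v})$.

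\begin{prop}\label{prop:lower}
Let $v\ge2$ and $s>(v-1)!$. Let $F$ be a bipartite graph without isolated vertices such that both classes of each proper $2$-colouring have at least $v$ vertices. Then $\tau(n,F\vee I_s)=\Omega(n^{(1-1/v)^2})$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:ex2} with $J_1$ and $J_2$ both $K_{v,s}$-free, $N=\Omega(n^{1-1/v})$, and $\tau=\Omega(N^{1-1/v})$. In any proper $3$-colouring of $F\vee I_s$, the set $I_s$ is one class and the other two have at least $v$ vertices each. So $Y$ spans a $K_{v,s}$ with $X$ or with $Z$. Thus $G$ does not contain $F\vee I_s$.
\end{proof}

Corollary~\ref{cor:join} follows from this and Theorem~\ref{thm:main} with $u=\lfloor v/2\rfloor$, since $1-2/v\le(1-1/v)^2$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
For $v=1$ take a triangle. Otherwise fix $s>v!$. Form $F$ from a set $Y$ of size $v$ by adding, for each $u$-subset of $Y$, $s$ new vertices joined to that subset. The graph $H=F\vee I_s$ is $(u,v)$-bounded. As $F$ has a matching of size $v$, Proposition~\ref{prop:lower} gives the second term.

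Now let $u\ge2$. An independent set of $H$ either misses $F$, or misses $I_s$ and at least $v$ vertices of $F$. In both cases its deletion leaves a $K_{u,s}$. So Lemma~\ref{lem:ex1}, with $J$ being $K_{u,s}$-free, gives $\tau(n,H)=\Omega(n^{1-1/u})$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:thin}]
Some component of $H$ is not thin, so we may assume that $H$ is connected. By \cite{ES}, there is a bipartite graph $J_1$ of minimum degree $2\tau$ and girth greater than $|V(H)|$ on $N\le\tau^{O(1)}$ vertices. Let $J_2$ consist of $N$ disjoint stars, centred at the rows, with $2N$ leaves each. Lemma~\ref{lem:ex2} applies whenever $n\ge4N^2$, and a copy of $H$ in the resulting graph would be thin.
\end{proof}

\section{Counting tools}\label{sec:tools}

We begin with the dependent random choice argument of \cite{AKS} (see also \cite{FoxS}), in unbalanced form.

\begin{lem}\label{lem:drc}
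Let $F$ be a bipartite graph with classes $Y$ and $Z$, where every vertex of $Z$ has degree at most $v$. There is a constant $K$ such that every bipartite graph with classes $B,Q$ and density at least $q$, where $q|B|\ge K$ and $q^v|Q|\ge K$, contains $F$ with $Y$ in $B$.
\end{lem}

\begin{proof}
Enlarging $F$, we may assume that all degrees in $Z$ equal $v$. Let $h=|V(F)|$, and call a tuple in $B^v$ \emph{bad} if it has fewer than $h$ common neighbours. Let $U$ be the neighbourhood of a random vertex of $Q$. Then $\bE|U|^v\ge(q|B|)^v$, while the expected number of bad tuples in $U^v$ is at most $h|B|^v/|Q|\le h(q|B|)^v/K$. So for some outcome $|U|\ge K/2$ and at most a $2h/K$ fraction of $U^v$ is bad. For large $K$, a random map $Y\to U$ is with positive probability injective and sends no neighbourhood to a bad tuple. Now embed $Z$ greedily.
\end{proof}

The next two statements produce cones in a tripartite graph.

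\begin{lem}\label{lem:cone}
For all $s$ and $\lambda>0$ there is $c>0$ such that the following holds. Let $W$ be a subset of one part and let $m,|W|\ge1/c$. Suppose that at least $m$ vertices of a second part are each incident to at least $m$ edges whose ends have at least $\lambda|W|$ common neighbours in $W$. Then there is an $(s,cm)$-cone.
\end{lem}

\begin{proof}
Rounding $m$ up, keep exactly $m$ of these vertices and $m$ of these edges at each. For a random $s$-subset $S$ of $W$, each edge lies inside $N(S)$ with probability at least $c'=(\lambda/2)^s$. So some $N(S)$ contains $c'm^2$ of the edges. At least $c'm/2$ of the vertices then retain at least $c'm/2$ edges.
\end{proof}

\begin{cor}\label{cor:cone}
For all $s$ and $\lambda>0$ there is $c>0$ such that the following holds. If sets $U_1,U_2,U_3$ in different parts have size at least $m\ge1/c$ and span at least $\lambda|U_1||U_2||U_3|$ triangles, then there is an $(s,cm)$-cone.
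\end{cor}

\begin{proof}
At least $\lambda|U_2||U_3|/2$ edges between $U_2$ and $U_3$ have at least $\lambda|U_1|/2$ common neighbours in $U_1$. At least $\lambda|U_2|/4$ vertices of $U_2$ are incident to at least $\lambda|U_3|/4$ of these edges. Apply Lemma~\ref{lem:cone}.
\end{proof}

\section{Degrees, boosters, and the structure theorem}\label{sec:structure}

In this section $G$ is an $n\times n\times n$ tripartite graph with parts $V_1,V_2,V_3$, indexed modulo $3$, and $\delta(G)\ge n+\tau$. For $x\in V_i$, let $\deg^+(x)=e(x,V_{i+1})$ and let $M(x)$ be the set of non-neighbours of $x$ in $V_{i-1}$. The degree condition says that
\begin{equation}\label{eq:deg}
\deg^+(x)\ge|M(x)|+\tau.
\end{equation}
Following \cite{DI}, an edge $ab$ with $a\in V_i$ and $b\in V_{i+1}$ is a \emph{booster} if $\deg^+(b)\ge\deg^+(a)$. A key step in \cite{DI} is that a dense graph of boosters forces $K_{t,t,t}$ when $\tau$ is a large multiple of $n^{1-1/t}$. We need a version which does not involve $n$.

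\begin{lem}\label{lem:booster}
For all $s$ and $\lambda\in(0,1]$ there is $c>0$ such that the following holds for $\tau\ge1/c$. Let $A\subseteq V_i$ and $B\subseteq V_{i+1}$ have size at least $\lambda\tau$ and span density at least $\lambda$. If $\deg^+(a)\le\deg^+(b)$ for all $a\in A$ and $b\in B$, then $G$ contains an $(s,c\tau)$-cone.
\end{lem}

\begin{proof}
Say $i=1$, and let $\mu=\lambda/12$. Suppose that some subsets of $A$ and $B$ of relative size at least $\mu$ span density less than $\lambda/2$. By averaging we may take them to have sizes $\lceil\mu|A|\rceil$ and $\lceil\mu|B|\rceil$. One of the other three pairs formed by these sets and their complements is then denser than $(A,B)$ by at least $\mu^2\lambda/2$, and we pass to it. This happens a bounded number of times. So we may assume that all subsets of relative size at least $\mu$ span density at least $\lambda/2$, and that $|A|,|B|\ge c_1\tau$ for some $c_1=c_1(\lambda)>0$. Let $\eta=\min\{\mu c_1,1/4\}$, and suppose that there is no $(s,c\tau)$-cone.

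For $w\in V_3$, let $\alpha(w)$ and $\beta(w)$ be the proportions of $A$ and $B$ adjacent to $w$. Define
\[
W_A=\{w:\alpha(w)\ge1-\lambda/4\},\qquad W_B=\{w:\beta(w)\ge1-\lambda/4\},
\]
and let $W_0=\{w:\alpha(w),\beta(w)\ge\mu\}$. Each vertex of $W_0$ forms a triangle with at least $\lambda\mu^2|A||B|/2$ edges between $A$ and $B$. So $|W_0|<\eta\tau$ by Corollary~\ref{cor:cone}.

All but $\mu|B|$ vertices of $B$ have at least $\lambda|A|/2$ neighbours in $A$. Every edge from such a vertex to $W_A$ has at least $\lambda|A|/4$ common neighbours in $A$. By Lemma~\ref{lem:cone}, there is therefore a set $B'\subseteq B$ of size at least $(1-2\mu)|B|$ whose vertices each have fewer than $\eta\tau$ neighbours in $W_A$. Similarly, there is a set $A'\subseteq A$ of size at least $(1-2\mu)|A|$ whose vertices each have fewer than $\eta\tau$ neighbours in $W_B$.

Define $\alpha'$ and $\beta'$ as before, using $A'$ and $B'$. If $w\notin W_A\cup W_B\cup W_0$, then $\alpha'(w)+\beta'(w)\le(1-\lambda/4+\mu)/(1-2\mu)=1$. By \eqref{eq:deg}, $\deg^+(b)-|M(a)|\ge\tau$ for all $a\in A'$ and $b\in B'$. Averaging this gives
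\[
\tau\le\sum_{w\in V_3}\bigl(\alpha'(w)+\beta'(w)-1\bigr)\le\sum_{w\in W_A}\beta'(w)+\sum_{w\in W_B}\alpha'(w)+|W_0|<3\eta\tau,
\]
a contradiction.
\end{proof}

The proof of Theorem~\ref{thm:structure} is a descent. We take a dense pair which lies as low as possible in the order of $\deg^+$. If there is no cone or funnel, then we find a lower pair \emph{with the same constants}. Thus nothing is lost, however many scales lie between $\tau$ and $n$.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $\gamma=10^{-4}$ and $\eta=10^{-10}$. Suppose that $G$ has no $(s,c\tau)$-cone, where $c$ is small in terms of $s$ and $\eps$. A \emph{block} is a pair of sets $W\subseteq V_{i-1}$ and $A\subseteq V_i$, for some $i$, such that
\begin{itemize}[noitemsep]
\item $|W|\ge\gamma^2\tau$ and $|A|\ge\tau/8$;
\item every $a\in A$ has at least $\gamma|W|$ neighbours in $W$;
\item $|M(w)|\le8|A|$ for every $w\in W$.
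\end{itemize}
Blocks exist. Indeed, some pair $(V_{i-1},V_i)$ has density at least $1/2$, and then at least $n/3$ vertices of $V_i$ have at least $n/4$ neighbours in $W=V_{i-1}$.

Order $V(G)$ by non-decreasing $\deg^+$, and choose a block $(W,A)$ for which the last vertex of $A$ comes as early as possible. Say $W\subseteq V_3$ and $A\subseteq V_1$, and put $N=|A|$. Call a vertex of $V_2$ \emph{early} if it precedes the last vertex of $A$, and \emph{late} otherwise. Then there is no block $(W',A')$ with $A'$ consisting of early vertices. Also $\deg^+(a)\le\deg^+(b)$ whenever $a\in A$ and $b$ is late.

Let $U$ be the set of vertices in $V_2$ with at least $\gamma|W|/2$ non-neighbours in $W$. The third property of a block gives $|U|\le16N/\gamma$. Every edge from $A$ to $V_2\setminus U$ has at least $\gamma|W|/2$ common neighbours in $W$. By Lemma~\ref{lem:cone}, all but $\eta\tau$ vertices of $A$ have fewer than $\eta\tau$ neighbours in $V_2\setminus U$. Call these vertices \emph{good}. There are at least $5N/6$ of them, so one of the following two cases holds.

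\paragraph{Case 1: at least $N/3$ good vertices have $\deg^+\le N/100$.}
Let $A_1$ be the set of these vertices, and let $E=\{b\in V_2:\deg^+(b)\le N/100\}$. By \eqref{eq:deg}, each vertex of $E$ has at most $N/100$ non-neighbours in $A$. So Lemma~\ref{lem:booster} shows that fewer than $\eta\tau$ vertices of $E$ are late.

Let $W'=\{a\in A_1:\deg^+(a)\le2|E|\}$, and suppose that $|W'|\ge N/6$. Then $|E|\ge\tau/2$, and so the set $A'$ of early vertices of $E$ has size at least $|E|/2\ge\tau/4$. Each of its vertices is adjacent to at least half of $W'$, and $|M(a)|\le4|A'|$ for all $a\in W'$. Thus $(W',A')$ is a block, which is impossible.

Hence $A_2=A_1\setminus W'$ has size at least $N/6$. Put $B=U\setminus E$. Every $a\in A_2$ satisfies
\[
e(a,B)\ge\deg^+(a)-\eta\tau-|E|\ge\deg^+(a)/3\ge\tau/3.
\]
Moreover, $\deg^+(b)>N/100\ge\deg^+(a)$ for all $a\in A_2$ and $b\in B$. By Lemma~\ref{lem:booster}, fewer than $N/12$ vertices of $A_2$ have more than $\eps N/12$ neighbours in $B$. Let $A_3$ consist of the others. Then $N/12\le|A_3|\le N$ and $|B|\le192|A_3|/\gamma$. Using \eqref{eq:deg} for (F3), we see that $(A_3,B)$ is a $(\tau,\eps)$-funnel.

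\paragraph{Case 2: at least $N/2$ good vertices have $\deg^+>N/100$.}
Every good vertex has $\deg^+\le|U|+\eta\tau<2^{24}N/100$. So there are $k\ge N/50$ and a set $A_1$ of at least $N/50$ good vertices with $k/2<\deg^+\le k$. Note that $k\ge\tau$ and $|U|\ge\tau/2$.

By Corollary~\ref{cor:cone}, the sets $W,A_1,U$ span fewer than $\eta|W|N^2$ triangles. So at most $800\eta|W|N$ edges between $W$ and $A_1$ have at least $k/16$ common neighbours in $U$. By Lemma~\ref{lem:booster}, fewer than $\eta N^2$ edges join $A_1$ to late vertices of $U$. So at most $800\eta N$ vertices of $A_1$ have at least $k/16$ late neighbours in $U$.

There are at least $\gamma|W|N/50$ edges between $W$ and $A_1$, and $1600\eta\le\gamma/100$. Hence some $w\in W$ has a set $W'\subseteq A_1$ of at least $\gamma N/100\ge\gamma^2\tau$ neighbours, each having fewer than $k/16$ neighbours in $U\cap N(w)$ and fewer than $k/16$ late neighbours in $U$. Every vertex of $W'$ therefore has at least $k/2-\eta\tau-k/8\ge k/4$ early neighbours in $M(w)$.

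Let $A'$ be the set of early vertices of $M(w)$ with at least $\gamma|W'|$ neighbours in $W'$. Since $|M(w)|\le8N\le400k$, double counting gives $|A'|\ge k/4-400\gamma k\ge k/8$. Finally, $|M(a)|\le k\le8|A'|$ for all $a\in W'$. So $(W',A')$ is a block, and this case is impossible.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

A cone is easily handled by Lemma~\ref{lem:drc}. In a funnel we shall embed $Y$ in $B$, and $X$ and $Z$ in $A$ and $V$, in an order that depends on the degrees. The difficulty is that $A$ and $V$ are only almost completely joined. A vertex of $A$ may have about $\tau$ non-neighbours in $V$, and this can exceed the size of the common neighbourhoods available to us. We show that if these non-edges spoil a random embedding, then they give a density increment. The resampling used to define the embedding is of the kind familiar from entropy proofs of cases of Sidorenko's conjecture.

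\subsection{Avoiding the non-edges}

\begin{prop}\label{prop:embed}
Let $u,v\ge2$, let $H$ be $(u,v)$-bounded with classes $X,Y,Z$, and let $\Lambda\ge1$. There are $\eps,K>0$ such that the following holds. Let $J$ be a tripartite graph with parts $P,B,Q$, and write $\rho(a)=e(a,B)/|B|$ for $a\in P$. Suppose that $p,q\in(0,1]$ and $D$ satisfy
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item every $b\in B$ has exactly $D$ neighbours in $Q$, $|Q|\le D/q$, and $Dq^{v-1}\ge K$;
\item $p\le\rho(a)\le\eps$ for all $a\in P$, and $\sum_{a\in P}\rho(a)^u\ge K$;
\item every $a\in P$ has at most $\Lambda\rho(a)D$ non-neighbours in $Q$.
\end{enumerate}
Suppose also that one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
\item $|B|p^uq\ge K$;
\item $|B|(pq)^{(u+1)/2}\ge K$;
\item $|B|pq\ge K$, and $\rho(a)\le\eps q^{v-1}$ for all $a\in P$.
\end{enumerate}
Then $J$ contains a copy of $H$ in which $Y$ is mapped to a subset of $B$ having a common neighbour in $P$ and a common neighbour in $Q$.
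\end{prop}

By adding vertices to $Y$ and edges to $H$, we may assume that each vertex of $X$ has exactly $u$ neighbours in $Y$ and each vertex of $Z$ has exactly $v$. Let $h=|V(H)|$ and $\delta=1/(25h^2)$. We take $K\ge\delta^{-v-1}$ and $\eps\le\delta^{v+1}/\Lambda$.

A \emph{state} is a pair of non-empty sets $B'\subseteq B$ and $P'\subseteq P$. We write $\rho'(a)=e(a,B')/|B'|$ and $m'=\sum_{a\in P'}\rho'(a)^u$, and use the corresponding notation for other states. The following lemma, in the setting of Proposition~\ref{prop:embed}, is the increment step.

\begin{lem}\label{lem:step}
Let $(B',P')$ be a state with $m'\ge\delta^{-u-1}$ and $q\rho'(a)|B'|\ge\delta^{-2}$ for all $a\in P'$. Suppose that $J$ has no copy of $H$ as required. Then \textup{(c)} fails, and there are $g\in[q,2]$ and a state $(B'',P'')$ with $P''\subseteq P'$ such that
\[
|B''|\ge\delta g|B'|\min_{a\in P'}\rho'(a),\qquad m''\ge\delta^{u+1}m',
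\]
and, for all $a\in P''$,
\[
\rho''(a)\ge\theta(a,g):=\rho'(a)\Bigl(\frac{\delta^{u+1}}{\Lambda\rho(a)g}\Bigr)^{1/u}.
\]
\end{lem}

\begin{proof}
Write $B'(a)$, $B'(w)$, and $B'(a,w)$ for (common) neighbourhoods in $B'$. Choose $a_0\in P'$ with probability $\pi(a)=\rho'(a)^u/m'$. Then choose a uniform vertex of $B'(a_0)$, and let $w_0$ be a uniform neighbour of that vertex in $Q$. Thus
\[
\bP(a_0=a,\,w_0=w)=\frac{\pi(a)r(a,w)}{D},\qquad\text{where } r(a,w)=\frac{|B'(a,w)|}{|B'(a)|}.
\]
For $w\in Q$, let $g(w)$ be the least number of the form $2^iq$, with $i\ge0$ an integer, that is at least both $D\,\bP(w_0=w)$ and $|B'(w)|/|B'|$. Each of these two quantities is at most $1$ and sums to $D$ over $w\in Q$. Hence $q\le g(w)\le2$ and $\sum_wg(w)\le5D$. Call $(a,w)$ \emph{typical} if $r(a,w)\ge\delta g(w)$. The pair $(a_0,w_0)$ fails to be typical with probability at most $5\delta$.

We define a random map $\phi$ on $V(H)$. Map the vertices of $Y$ independently and uniformly into $B'(a_0,w_0)$. For $x\in X$ and $z\in Z$, let the tuples $T_x$ and $T_z$ list the images of their neighbours in $Y$. Then, using fresh randomness each time, choose
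\begin{itemize}[noitemsep]
\item $\phi(x)$ from the conditional law of $a_0$ given $(w_0,T_x)$;
\item $\phi(z)$ from the conditional law of $w_0$ given $(a_0,g(w_0),T_z)$.
\end{itemize}
Writing $\sim$ for equality in distribution, we have
\begin{equation}\label{eq:exch}
(\phi(x),w_0,T_x)\sim(a_0,w_0,T_x),\qquad(a_0,\phi(z),T_z)\sim(a_0,w_0,T_z),
\end{equation}
and $g(\phi(z))=g(w_0)$. In particular, $\phi$ preserves all edges of $H$ that meet $Y$.

\paragraph{The conditional laws are spread out.}
Say that $\phi(x)$ is \emph{spread} if the value it takes had conditional probability at most $\delta^{-u}/m'$. Say that $\phi(z)$ is spread if its value had conditional probability at most $\delta^{-v}/(Dq^{v-1})$. We claim that each of these events fails with probability at most $10\delta$.

If $(a,w)$ is typical and $T\in B'(a,w)^u$, then
\[
\bP(a_0=a,\,w_0=w,\,T_x=T)=\frac{r(a,w)^{1-u}}{m'D|B'|^u}\le\frac{(\delta g(w))^{1-u}}{m'D|B'|^u}.
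\]
For each $w$ there are at most $(g(w)|B'|)^u$ possible tuples $T$. So, outside an event of probability at most $\sum_w\delta g(w)/D\le5\delta$, the pair $(w_0,T_x)$ takes a value of probability at least $\delta g(w_0)^{1-u}/(D|B'|^u)$. By \eqref{eq:exch}, the pair $(\phi(x),w_0)$ is typical with probability at least $1-5\delta$. Dividing the two bounds proves the claim for $x$.

Similarly, if $(a,w)$ is typical and $T\in B'(a,w)^v$, then
\[
\bP(a_0=a,\,w_0=w,\,T_z=T)\le\frac{\pi(a)(\delta g(w))^{1-v}}{D|B'(a)|^v}.
\]
Outside an event of probability at most $\delta\sum_{i\ge0}2^{-i}=2\delta$, the triple $(a_0,g(w_0),T_z)$ takes a value $(a,g,T)$ of probability at least $\delta(q/g)\pi(a)|B'(a)|^{-v}$. The ratio of the two bounds is $\delta^{-v}g^{2-v}/(Dq)\le\delta^{-v}/(Dq^{v-1})$. This proves the claim for $z$.

It follows that two given vertices of $X$, or of $Z$, have the same image with probability at most $11\delta$. For two vertices of $Y$ the probability is at most $6\delta$, because $|B'(a,w)|\ge1/\delta$ for typical pairs.

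Fix $x\in X$ and $z\in Z$, and let $\mathcal N$ be the event that $\phi(x)\phi(z)$ is not an edge. If $\bP(\mathcal N)\le23\delta$ for all $x$ and $z$, then a union bound gives the required copy of $H$. Under (c), the vertex $\phi(x)$ has at most $\Lambda\eps Dq^{v-1}$ non-neighbours in $Q$, and so $\bP(\mathcal N)\le10\delta+\delta^{-v}\Lambda\eps\le11\delta$. Hence (c) fails.

\paragraph{The non-edges.}
For a typical pair $(a,w)$ and $a'\in P'$, let $\sigma_{a,w}(a')$ be the proportion of $B'(a,w)$ adjacent to $a'$, and put
\[
R(a,w)=\{a'\in P':\sigma_{a,w}(a')>\theta(a',g(w))\}.
\]
If the sum below exceeds $\delta^{u+1}m'$ for some typical pair, then $B''=B'(a,w)$, $P''=R(a,w)$, and $g=g(w)$ satisfy the lemma. So assume that
\begin{equation}\label{eq:rich}
\sum_{a'\in R(a,w)}\sigma_{a,w}(a')^u\le\delta^{u+1}m'\qquad\text{for all typical }(a,w).
\end{equation}
We show that $\bP(\mathcal N)\le23\delta$, which is a contradiction.

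Let $\Gamma(w)$ be the set of non-neighbours of $w$ in $P'$. Let $\mathcal T$ be the event that $(a_0,w_0)$ and $(a_0,\phi(z))$ are both typical, so $\bP(\mathcal T)\ge1-10\delta$. Revealing $\phi(x)$ last, we get
\begin{equation}\label{eq:conflict}
\bP(\mathcal N)\le20\delta+\frac{\delta^{-u}}{m'}\,\bE\bigl[\mathbf 1_{\mathcal T}\,|\Gamma(\phi(z))\cap N(T_x)|\bigr].
\end{equation}
By \eqref{eq:rich}, the vertices of $R(a_0,w_0)$ contribute at most $\delta^{u+1}m'$ to this expectation.

For the other vertices, suppose that $x$ and $z$ have $j$ common neighbours in $Y$, and let $T$ list their images. Given $(a_0,w_0,T_z,\phi(z))$, the remaining $u-j$ entries of $T_x$ are independent and uniform in $B'(a_0,w_0)$. A vertex $a'\notin R(a_0,w_0)$ is adjacent to all of them with probability at most $\theta(a',g(w_0))^{u-j}$. Since $g(w_0)=g(\phi(z))$, these vertices contribute at most
\[
\bE\Bigl[\mathbf 1_{(a_0,\phi(z))\text{ typical}}\sum_{a'\in\Gamma(\phi(z))\cap N(T)}\theta(a',g(\phi(z)))^{u-j}\Bigr].
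\]
By \eqref{eq:exch} we may replace $\phi(z)$ by $w_0$ here. Averaging over $T$ then gives
\[
\bE\Bigl[\mathbf 1_{(a_0,w_0)\text{ typical}}\sum_{a'\in\Gamma(w_0)}\sigma_{a_0,w_0}(a')^j\,\theta(a',g(w_0))^{u-j}\Bigr].
\]
The terms with $a'\in R(a_0,w_0)$ total at most $\delta^{u+1}m'$, by \eqref{eq:rich} again. Each other term is at most $\theta(a',g(w_0))^u$. Using $\bP(w_0=w)\le g(w)/D$ and (iii), these terms contribute at most
\[
\sum_{w\in Q}\frac{g(w)}{D}\sum_{a'\in\Gamma(w)}\frac{\delta^{u+1}\rho'(a')^u}{\Lambda\rho(a')g(w)}\le\delta^{u+1}\sum_{a'\in P'}\rho'(a')^u=\delta^{u+1}m'.
\]
So the expectation in \eqref{eq:conflict} is at most $3\delta^{u+1}m'$, and $\bP(\mathcal N)\le23\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
Suppose that there is no such copy. Starting from $(B_0,P_0)=(B,P)$, apply Lemma~\ref{lem:step} repeatedly to obtain states $(B_j,P_j)$ and numbers $g_j\in[q,2]$. Under (c) the first application is already a contradiction, so assume (a) or (b). In this proof $\gtrsim$ hides constants depending only on $H$, $u$, $v$, and $\Lambda$.

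For $j\le u+1$ and $a\in P_j$, the lemma gives
\begin{equation}\label{eq:growth}
\rho_j(a)\gtrsim\rho(a)^{1-j/u}\prod_{i<j}g_i^{-1/u}.
\end{equation}
For $j=u+1$ this says that $1\ge\rho_j(a)\gtrsim\eps^{-1/u}$, which is false for small $\eps$. It therefore suffices to show that each state reached with $j\le u$ satisfies the hypotheses of the lemma.

We have $m_j\gtrsim K$. Put $G_i=pg_i\in[pq,2]$ and $p_j=p\prod_{i<j}G_i^{-1/u}$. By \eqref{eq:growth}, $\rho_j(a)\gtrsim p_j$ for all $a\in P_j$. Also $|B_{i+1}|\gtrsim g_ip_i|B_i|$. Hence
\[
q\rho_j(a)|B_j|\gtrsim|B|\,qp_j\prod_{i<j}g_ip_i=|B|\,pq\prod_{i<j}G_i^{\,1-(j-i)/u}.
\]
The exponents in the last product lie in $[0,1-1/u]$ and sum to at most $(u-1)/2$. So the right-hand side is at least $|B|(pq)^{(u+1)/2}$. Moreover, $p_j\lesssim1$ gives $\prod_{i<j}G_i\gtrsim p^u$, so the right-hand side is also $\gtrsim|B|pq\cdot(p^u)^{1-1/u}=|B|p^uq$. Under either (a) or (b), we get $q\rho_j(a)|B_j|\gtrsim K$. This suffices for large $K$.
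\end{proof}

\subsection{The case $u\ge2$}\label{sec:u2}

Let $H$ be $(u,v)$-bounded with $2\le u\le v$. The bounds claimed for $(2,2)$ and $(2,3)$ are the same, so we may assume that $v\ge3$. As before, we assume that the degrees into $Y$ are exactly $u$ and $v$. Take $\eps\le1/3$ and $K$ from Proposition~\ref{prop:embed} with $\Lambda=200L^2$. Let $G$ be an $n\times n\times n$ tripartite graph with $\delta(G)\ge n+\tau$, where
\[
\tau\ge K_0\bigl(n^{1-1/u}+n^{(1-1/v)^2}\bigr).
\]
From now on $\gtrsim$ hides constants independent of $K_0$, and a quantity is \emph{large} if it is bounded below by a function of $K_0$ tending to infinity. Thus $\tau^u/n^{u-1}$ and $\tau^2/n$ are large. Apply Theorem~\ref{thm:structure} with $s=|V(H)|$.

Suppose that there is an $(s,c\tau)$-cone. Lemma~\ref{lem:drc} with $q=c\tau/n$ embeds $H[X\cup Y]$ in $N(S)$, and we map $Z$ into $S$.

So suppose that $(A,B)$ is a $(\tau,\eps)$-funnel with third part $V$. Put
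\[
N=|A|,\qquad e=e(A,B),\qquad d=\Bigl\lfloor\frac{e}{2LN}\Bigr\rfloor,\qquad D=\lceil N/L\rceil.
\]
By (F2), $\tau\le N\le n$, $d\gtrsim\tau$, and $e\le4LNd$. By (F3), at most $3e\le12L^2dD$ pairs in $A\times V$ are non-adjacent.

We first make the degrees in $B$ equal. For each $b\in B$, choose as many disjoint $d$-subsets of $N(b)\cap A$ as possible. For each subset make a copy of $b$, joined to that subset and to $D$ of the neighbours of $b$ in $V$. The set $B^*$ of all copies has size at least $e/d-|B|\ge LN$. Two copies of the same vertex have no common neighbour in $A$. Hence any copy of $H$ that Proposition~\ref{prop:embed} finds on $A\cup B^*\cup V$, with $Y$ in $B^*$, gives a copy of $H$ in $G$.

For $w\in V$ put $\rho(w)=e(w,B^*)/|B^*|$, so that $\sum_{w\in V}\rho(w)=D$. The \emph{weight} of a set is the sum of $\rho$ over it. Let
\[
\rho_*=(4^vLK/N)^{1/(v-1)}.
\]

\paragraph{Case 1: the set $Q=\{w\in V:\rho(w)\ge\rho_*\}$ has weight at least $D/2$.}
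We embed $X$ in $A$ and $Z$ in $Q$. At least a quarter of the vertices of $B^*$ have at least $D'=\lceil D/4\rceil$ neighbours in $Q$. Let $B'$ be the set of these vertices, and keep exactly $D'$ edges to $Q$ at each. Put $q=D'/|Q|$. Since $|Q|\le\min\{n,D/\rho_*\}$, we have $q\gtrsim N/n$ and $q\ge\rho_*/4$. The latter gives $D'q^{v-1}\ge K$.

For $a\in A$ let $\rho'(a)=e(a,B')/|B'|$. These numbers sum to $d$, and they are at most $\eps$ by (F2). Put $p=d/(4N)$. Delete from $A$ the vertices with $\rho'(a)<p$, and those with more than $\Lambda\rho'(a)D'$ non-neighbours in $Q$. Each of the two deletions reduces the sum of $\rho'$ by at most $d/4$. For the remaining set $P$,
\begin{equation}\label{eq:case1}
\sum_{a\in P}\rho'(a)^u\ge\frac{p^{u-1}d}{2}\gtrsim\frac{\tau^u}{N^{u-1}}\qquad\text{and}\qquad|B'|p^uq\gtrsim\frac{\tau^u}{N^{u-2}n}.
\end{equation}
Both are large since $N\le n$. So Proposition~\ref{prop:embed} applies, with (a).

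\paragraph{Case 2: the set $\{w\in V:\rho(w)<\rho_*\}$ has weight at least $D/2$.}
Now we embed $X$ in $V$ and $Z$ in $A$. We use Proposition~\ref{prop:embed} with $Q=A$, with $q=d/N$, and with $B^*$ and $d$ in the roles of $B$ and $D$. Let $P_0$ be the set of $w\in V$ with $D/(8n)\le\rho(w)<\rho_*$ and at most $\Lambda\rho(w)d$ non-neighbours in $A$. It has weight at least $D/2-D/8-D/8=D/4$.

As $P_0$ is non-empty, $N/n\lesssim\rho_*$, that is, $N^v\lesssim n^{v-1}$. Therefore
\[
dq^{v-1}\gtrsim\frac{\tau^v}{N^{v-1}}\gtrsim\frac{\tau^v}{n^{(v-1)^2/v}}
\]
is large. Also $\rho_*\le\eps$, because $N$ is large. For every $P\subseteq P_0$ of weight at least $D/8$, the sum $\sum_{w\in P}\rho(w)^u\gtrsim N^u/n^{u-1}$ is large. So (i)--(iii) hold for any such $P$ with $p=D/(8n)$, and $pq\gtrsim\tau/n$.

Take $P=P_0$ first. Then $|B^*|(pq)^{(u+1)/2}\gtrsim\tau(\tau/n)^{(u+1)/2}$. This is large if $u\ge3$, since then $(u+1)/2\le u-1$. It is also large if $u=2$ and $v\ge5$, since then $(1-1/v)^2>3/5$. In these cases (b) holds.

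There remains $u=2$ and $v\in\{3,4\}$. If the vertices of $P_0$ with $\rho(w)\le\eps q^{v-1}$ have weight at least $D/8$, then we take them as $P$. Now (c) holds, as $|B^*|pq\gtrsim\tau^2/n$. Otherwise let $P$ be the rest of $P_0$, and increase $p$ to $\max\{D/(8n),\eps q^{v-1}\}$. Note that $p\le\rho_*$. If $v=3$, then
\[
\frac1N\gtrsim p^2\gtrsim\frac Nn\cdot\frac{\tau^2}{N^2},
\]
which is impossible as $\tau^2/n$ is large. If $v=4$, then $p\gtrsim(N/n)^{5/6}(q^3)^{1/6}$, and so
\[
|B^*|(pq)^{3/2}\gtrsim N\Bigl(\frac Nn\Bigr)^{5/4}\Bigl(\frac\tau N\Bigr)^{9/4}=\frac{\tau^{9/4}}{n^{5/4}}.
\]
This is large since $9/16>5/9$, so (b) holds. This proves Theorem~\ref{thm:main} for $u\ge2$.

\subsection{The case $u=1$ and thin graphs}

Suppose that every vertex of $X$ has at most one neighbour in $Y$. We may assume that it has exactly one. Put $F=H[Y\cup Z]$ and $h=|V(H)|$. Let $\tau$ be large, and apply Theorem~\ref{thm:structure} with $s=h$ and $\eps=1/(12hL)$. Any $(h,m)$-cone with $m\ge h$ contains $H$: embed the star forest $H[X\cup Y]$ greedily and map $Z$ into $S$. So suppose that $(A,B)$ is a funnel, and define $V,N,e,d$ as in Section~\ref{sec:u2}.

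It is enough to embed $F$ with $Y$ in $B$ and $Z$ in $A$. Indeed, by (F1)--(F3), the image of each vertex of $Y$ then has at least $N/L-3\eps hN\ge h$ neighbours in $V$ adjacent to all images of $Z$. So $X$ can be added greedily.

The graph $G[A,B]$ has at least $N\tau/3$ edges and at most $(L+1)N$ vertices, so it has a subgraph of minimum degree at least $h$. If $F$ is a forest, this gives the embedding. We have proved the upper bound in Theorem~\ref{thm:thin}, and with it the case $u=v=1$ of Theorem~\ref{thm:main}.

Now let $v\ge2$ and $\tau\ge K_0n^{(1-1/v)^2}$, and assume that every vertex of $Z$ has exactly $v$ neighbours in $Y$. Let $B_1$ be the set of vertices in $B$ with at least $d$ neighbours in $A$. Then $e(A,B_1)\ge e/2\ge N\tau/6$, so $|B_1|\ge\tau/6$. Lemma~\ref{lem:drc}, with $Q=A$ and $q=\tau/(6|B_1|)$, gives the embedding unless $|B_1|\gtrsim\tau N^{1/v}$. In that case $|B_1|\le LN$ gives $N\gtrsim\tau^{v/(v-1)}$. Hence
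\begin{equation}\label{eq:u1}
\frac{N^v}{n^{v-1}}\qquad\text{and}\qquad\frac{|B_1|N}{n}\gtrsim\frac{\tau^{2v/(v-1)}}{n}
\end{equation}
are both large.

Let $W$ be the set of vertices in $V$ with more than $d/(2h)$ non-neighbours in $A$. By (F3), $|W|\le6he/d\le24hLN$. Suppose that half the vertices of $B_1$ have at least $N/(2L)$ neighbours in $W$. Every edge from such a vertex to $A$ has at least $N/(2L)-3\eps N\ge N/(4L)$ common neighbours in $W$. So Lemma~\ref{lem:cone} gives a cone containing $H$.

Otherwise, half the vertices of $B_1$ have at least $N/(2L)$ neighbours in $V\setminus W$. Apply Lemma~\ref{lem:drc} to these edges, with $Q=V$ and $q=N/(2Ln)$. By \eqref{eq:u1}, it embeds $F$ with $Y$ in $B_1$ and $Z$ in $V\setminus W$. The image of each vertex of $Y$ has at least $d/2\ge h$ neighbours in $A$ adjacent to all images of $Z$, so again $X$ can be added greedily. This completes the proof of Theorem~\ref{thm:main}.

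\section{Concluding remarks}\label{sec:end}

The bound of \cite{DI} for $K_{t,t,t}$ is known to be tight only conditionally when $t\ge4$. The structure theorem identifies the exact condition. Let $\zeta(n;t)$ be the largest $m$ for which there is a $K_{t,t}$-free bipartite graph with $n$ columns and $m$ rows, each of degree at least $m$.

\begin{prop}
For $t\ge3$, we have $\tau(n,K_{t,t,t})=\Omega(n^{1-1/t})$ if and only if $\zeta(n;t)=\Omega(n^{1-1/t})$.
\end{prop}

\begin{proof}
The `if' direction is Lemma~\ref{lem:ex1}. Conversely, let $G$ be $K_{t,t,t}$-free with $\delta(G)\ge n+\tau$, where $\tau\ge\alpha n^{1-1/t}$ for a constant $\alpha>0$. It suffices to find a $(t,\Omega(\tau))$-cone. Take $\beta$ and $\eps$ small in terms of $\alpha$ and $t$. By Theorem~\ref{thm:structure} we may assume that there is a $(\tau,\eps)$-funnel, and we use the notation of Section~\ref{sec:u2}.

If $N\ge\beta n$, then every edge of $G[A,B]$ has at least $\beta n/(2L)$ common neighbours in $V$, and Lemma~\ref{lem:cone} gives the cone. Otherwise $\tau/(3\eps)\le N<\beta n$. Argue as in Case~1 of Section~\ref{sec:u2}, with $u=v=t$, $Q=V$, $B'=B^*$, and $D'=D$. Up to constants depending only on $t$, the quantity $Dq^{t-1}$ is at least $(\alpha/\eps)^t$, and those in \eqref{eq:case1} are at least $\alpha^t\beta^{1-t}$ and $\alpha^t\beta^{2-t}$. So Proposition~\ref{prop:embed} gives a $K_{t,t,t}$, a contradiction.
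\end{proof}

Alon, Krivelevich, and Sudakov \cite{AKS} also proved that $d$-degenerate bipartite graphs have Tur\'an number $O(n^{2-1/(4d)})$. Lemma~\ref{lem:ex2} suggests that the right parameter in Problem~\ref{prob} is the degeneracy of two pairs of colour classes taken together.

\begin{prob}
Suppose that $H$ has a proper colouring $(X,Y,Z)$ in which the edges meeting $Y$ form a $d$-degenerate graph. Is $\tau(n,H)=O(n^{1-c/d})$ for some absolute constant $c>0$?
\end{prob}

Finally, the lower bound in Theorem~\ref{thm:thin} uses that every edge of $H$ lies in a triangle. Without this assumption, a copy of $H$ can use the triangle-free part of the construction.

\begin{prob}
For which tripartite graphs $H$ is $\tau(n,H)$ bounded? Is it always either bounded or at least $n^c$ for some $c>0$?
\end{prob}

\end{document}
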